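\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{A $3k-4$ Theorem for Subset Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $A$ of $n$ positive real numbers has at least $\binom{n+1}{2}+1$ subset sums. In 1995, Nathanson proposed describing the sets that come close to this minimum. Writing
$$|\Sigma(A)|=\binom{n+1}{2}+1+r,$$
an exact description has been available only for $r\leq n+O(1)$. We give one, for all $n\geq 10^9$, under the hypothesis $r\leq n(n-3)/2$, that is, $|\Sigma(A)|\leq n^2-n+1$. Such a set is a dilate of a set of integers whose subset sums fill an interval, apart from exceptions within $2n-6$ of either end. We determine the largest possible number of exceptions for every $r$. The hypothesis cannot be weakened. We also show that, if $|\Sigma(A)|\leq cn^3$ for a small absolute constant $c$, then a dilate of $A$ splits into a set $B$ of at least $n/2$ integers and a remainder $J$ with $(|J|+1)\sum_{b\in B}b\leq 100|\Sigma(A)|$. This extends a theorem of Carpenter, Defant and Kravitz from the quadratic to the cubic range, with bounds of optimal order.
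\end{abstract}

\maketitle

\section{Introduction}

For a finite subset $A$ of an abelian group, let
$$\sigma(A)=\sum_{a\in A}a\quad\mbox{ and }\quad \Sigma(A)=\{\sigma(X):\;X\subseteq A\}$$
be its sum and its set of subset sums. The empty sum $0$ is included, and the same notation applies to finite sequences. A \emph{dilate} of $A\subseteq\R$ is a set $\lambda\cdot A=\{\lambda a:\;a\in A\}$ with $\lambda>0$. We write $[x,y]$ for the set of integers $z$ with $x\leq z\leq y$, and we set $T_n=\binom{n+1}{2}$.

A set $X$ of $k$ integers satisfies $|X+X|\geq 2k-1$. Freiman's $3k-4$ Theorem \cite{freiman-book} \cite{freiman-long} describes $X$ when $|X+X|=2k-1+r\leq 3k-4$: it lies in a progression with at most $k+r$ terms, and $X+X$ contains a progression with $2k-1$ terms. These bounds are exact, and the theorem holds right up to the first example that is not one-dimensional, a progression together with one further point.

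The corresponding lower bound for subset sums is due to Nathanson \cite{nathanson}. Every set $A$ of $n$ positive reals satisfies
\begin{equation}\label{basic}|\Sigma(A)|\geq T_n+1,\end{equation}
and for $n\geq 4$, equality holds only for the dilates of $[1,n]$. Nathanson proposed finding the structure of $A$ when $|\Sigma(A)|$ is near this minimum. After initial results of Mohan, Bhanja and Pandey \cite{mbp}, the following was proved by Carpenter, Defant and Kravitz \cite[Theorems 1.1 and 1.2]{cdk}.

\begin{known}\label{thm-cdk}
Let $A$ be a set of $n\geq 4$ positive reals.
\begin{itemize}
\item[(i)] For $r\in[0,n-4]$, we have $|\Sigma(A)|\leq T_n+1+r$ if and only if $A$ has a dilate $B\subseteq \Z$ with $\sigma(B)\leq T_n+r$.
\item[(ii)] If $|\Sigma(A)|\leq Cn^2$, then some dilate of $A$ has a partition $B\cup J$ with $B\subseteq\Z$, $\sigma(B)=O_C(n^2)$ and $|J|=O_C(1)$.
\end{itemize}
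\end{known}

Part (i) fails for $r=n-3$, because the subset sums of $[1,n+1]\setminus\{2\}$ omit one integer near each end. Chen \cite{chen} carried the classification on to $r\leq n+C$, for each fixed $C$ and all $n$ large in terms of $C$. Part (ii) covers a much longer range, but its constant in the bound for $\sigma(B)$ comes from the Freiman--Ruzsa Theorem. For large $n$, the exact thresholds governing $|J|$ are also found in \cite[Theorem 4.8]{cdk}.

The natural limit for a theorem of $3k-4$ type is set by the example $A=[1,n-1]\cup\{y\}$, with $y>0$ either irrational or very large, for which $|\Sigma(A)|=2T_{n-1}+2=n^2-n+2$. Our main result is an exact theorem that holds all the way up to this limit. To state it, define
$$\rho(t)=tn-\frac{t(t+3)}{2}-\epsilon_t\quad\mbox{ for $t\in[0,n-3]$},$$
where $\epsilon_1=\epsilon_2=1$, $\epsilon_3=2$, and $\epsilon_t=0$ for all other $t$. Thus $\rho(0)=0$, $\rho(1)=n-3$, $\rho(2)=2n-6$ and $\rho(n-3)=n(n-3)/2$.

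\begin{theorem}\label{thm-main}
Let $A$ be a set of $n\geq 10^9$ positive reals with
\begin{equation}\label{hyp}|\Sigma(A)|=T_n+1+r\leq n^2-n+1,\end{equation}
and let $\tau\in[0,n-3]$ be the largest integer with $\rho(\tau)\leq r$. Then $A$ has a dilate $B\subseteq\Z$ such that
\begin{itemize}
\item[(i)] $\sigma(B)\leq T_n+r+2\tau$,
\item[(ii)] $[2n-5,\,\sigma(B)-2n+5]\subseteq\Sigma(B)$, and
\item[(iii)] $\Sigma(B)$ contains $T_n+1$ consecutive integers.
\end{itemize}
\end{theorem}

That $A$ has an integer dilate with sum $O(n^2)$ is already contained in the results of \cite{cdk} when $n$ is large. The point of Theorem \ref{thm-main} is the exact information in (i)--(iii). The preceding example shows that \eqref{hyp}, which is equivalent to $r\leq n(n-3)/2$, cannot be relaxed.

The bound in (i) is attained for \emph{every} $r\in[0,n(n-3)/2]$. To see this, let
$$E_0=\emptyset,\quad E_1=\{2\},\quad E_2=\{2,3\},\quad E_3=\{1,4,6\},$$
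and let $E_t=\{1,3,\ldots,2t-1\}$ for $t\geq 4$. Form $B$ from $[1,n+\tau]\setminus E_\tau$ by increasing the largest element by $r-\rho(\tau)$. Then $\gcd(B)=1$ and $\sigma(B)=T_n+r+2\tau$, and $\Sigma(B)$ avoids both $E_\tau$ and $\sigma(B)-E_\tau$. Hence $|\Sigma(B)|\leq T_n+1+r$, and (i) shows that the inequality cannot be strict. When $\tau=n-3$, this example has $2n-7\notin\Sigma(B)$, so the endpoints in (ii) are within $1$ of optimal. The set $[1,n]$ shows that (iii) is sharp.

As a consequence, Theorem \ref{thm-cdk}(i) persists throughout the range \eqref{hyp} once it is corrected by a term that depends only on the elements up to $2n$.

\begin{corollary}\label{cor-main}
Let $A$ be a set of $n\geq 10^9$ positive reals, and let $r\in[0,n(n-3)/2]$. Then $|\Sigma(A)|\leq T_n+1+r$ if and only if $A$ has a dilate $B\subseteq\Z$ with
$$\sigma(B)-2\big|[1,2n]\setminus\Sigma(B)\big|\leq T_n+r.$$
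\end{corollary}

Above the threshold \eqref{hyp}, only part of $A$ can be expected to be one-dimensional. Our second result makes the dependence on $C$ in Theorem \ref{thm-cdk}(ii) linear, and allows $C$ to be as large as a small multiple of $n$.

\begin{theorem}\label{thm-cubic}
There is an absolute constant $c>0$ with the following property. If $A$ is a set of $n$ positive reals with $|\Sigma(A)|\leq cn^3$, then some dilate of $A$ has a partition $B\cup J$ with $B\subseteq\Z$, $|B|\geq n/2$ and
$$(|J|+1)\,\sigma(B)\leq 100\,|\Sigma(A)|.$$
Moreover, $\Sigma(B)$ contains at least $\sigma(B)/3$ consecutive integers.
\end{theorem}

In particular, $\sigma(B)\leq 100|\Sigma(A)|$ and $|J|\leq 800|\Sigma(A)|/n^2$. The first bound has the right order of magnitude for $A=[q+1,q+n]$, and the second for $A=[1,n-j]\cup(y+[1,j])$ with $j\geq 1$ and $y$ irrational. The exponent $3$ is also optimal: for irrational $y>0$, the set $y+[1,n]$ has $(n^3+5n)/6+1$ subset sums, and no two of its elements have a rational ratio.

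\section{Preliminaries}

The \emph{stabilizer} of a finite, nonempty subset $X$ of an abelian group $G$ is the finite subgroup $\{h\in G:\;h+X=X\}$. We need the following case of Kneser's Theorem. It is obtained by applying the form for several summands \cite[Theorem 1.3]{dgms} to the sets $\{0,y\}$.

\begin{known}[Kneser]\label{thm-kneser}
Let $Y$ be a finite sequence in an abelian group, and let $H$ be the stabilizer of $\Sigma(Y)$. If $j$ terms of $Y$ lie outside $H$, then $|\Sigma(Y)|\geq (j+1)|H|$.
\end{known}

When the terms are distinct, there is also a quadratic bound, due to DeVos, Goddyn, Mohar and \v S\'amal \cite[Theorem 1.5]{dgms}.

\begin{known}\label{thm-dgms}
Let $R$ be a finite subset of an abelian group, and let $H$ be the stabilizer of $\Sigma(R)$. Then $|\Sigma(R)|\geq |H|+\frac1{64}|R\setminus H|^2$.
\end{known}

Zero-sum subsets will be supplied by a theorem of Olson \cite{olson}.

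\begin{known}\label{thm-olson}
Every subset of $\Z/\ell\Z$ with at least $3\sqrt{\ell}$ elements has a nonempty subset with sum $0$.
\end{known}

We also use two results on consecutive subset sums. The first is due to Lev \cite[Theorem 1]{lev-consec}. The second is a weakened form of a theorem of Conlon, Fox and Pham \cite[Theorem 6.1]{cfp}, and is needed only for Theorem \ref{thm-cubic}.

\begin{known}\label{thm-lev}
If $A\subseteq[1,\ell]$ has $n$ elements and $\ell\leq \frac32n-2$, then
$$[2(\ell-n)+1,\;\sigma(A)-2(\ell-n)-1]\subseteq\Sigma(A).$$
\end{known}

\begin{known}\label{thm-cfp}
There is an absolute constant $C$ with the following property. If $D\subseteq[1,N]$ and $|D|\geq C\sqrt N$, then there is an integer $d\geq 1$ such that $D'=\{x/d:\;x\in D,\ d\mid x\}$ has at least $|D|/2$ elements and $\Sigma(D')$ contains $N$ consecutive integers.
\end{known}

For a set $A=\{a_1<\cdots<a_n\}$ of positive reals, we write
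$$A_k=\{a_1,\ldots,a_k\}\quad\mbox{ and }\quad \delta_k=|\Sigma(A_k)|-|\Sigma(A_{k-1})|.$$
We abbreviate the threshold by $\theta_k=k^2-k+2$, so that
$$\theta_k=2(T_{k-1}+1)\quad\mbox{ and }\quad \theta_k-\theta_{k-1}=2k-2.$$

Now suppose that $A\subseteq \Z$. A \emph{hole} of $A$ is an element of $[0,\sigma(A)/2]\setminus\Sigma(A)$. Let $g(A)$ be the largest hole, with $g(A)=-1$ if there is none. Since $\Sigma(A)=\sigma(A)-\Sigma(A)$, we have
$$I(A):=[g(A)+1,\;\sigma(A)-g(A)-1]\subseteq\Sigma(A).$$
If $e$ is a hole, then $e\notin A$, and $A$ contains at most one element from each of the sets $\{x,e-x\}$ with $x\in[1,e/2]$. Thus
\begin{equation}\label{pairing}|A\cap[1,e]|\leq e/2\quad\mbox{ for every hole $e$}.\end{equation}
Finally, $a_i-i$ is the number of positive integers below $a_i$ that do not belong to $A$. It is nondecreasing in $i$, and
\begin{equation}\label{cost}\sigma(A)-T_n=\sum_{i=1}^n(a_i-i).\end{equation}

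\section{The Proofs}

Our first lemma reduces a set modulo its largest element. For sumsets, this device goes back to Lev and Smeliansky \cite{lev-smel}, and reduction modulo an element is used for subset sums in \cite{cfp}. Its combination with Theorems \ref{thm-kneser} and \ref{thm-dgms} in the circle group is due to Chen \cite[Section 3]{chen}, who applies it when $\delta_k-k$ is bounded.

\begin{lemma}\label{lem-mod}
Let $A$ be a set of $n$ positive reals and let $k\in[2,n]$. After a dilation, $\ell=a_k$ is an integer, $\Sigma(A_{k-1})$ meets every residue class of integers modulo $\ell$, and $j=|A_k\setminus\Z|$ satisfies
$$(j+1)\ell\leq\delta_k\quad\mbox{ and }\quad j\leq 8\sqrt{\delta_k}.$$
\end{lemma}

\begin{proof}
The set $A_{k-1}$ maps injectively to $\R/a_k\Z$. Let $R$ be its image. If $x$ is the largest element of $\Sigma(A_{k-1})$ in its class modulo $a_k$, then $x+a_k\in\Sigma(A_k)\setminus\Sigma(A_{k-1})$. Hence $|\Sigma(R)|\leq\delta_k$.

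Let $H$ be the stabilizer of $\Sigma(R)$, let $\ell=|H|$, and dilate so that $a_k=\ell$. The only subgroup of order $\ell$ in $\R/\ell\Z$ is $\Z/\ell\Z$, so $H=\Z/\ell\Z$ and $|R\setminus H|=j$. As $0\in\Sigma(R)$, we have $H\subseteq\Sigma(R)$. The two inequalities follow from Theorems \ref{thm-kneser} and \ref{thm-dgms}.
\end{proof}

To lift a residue modulo $\ell$ to a long run of subset sums, we need to represent the multiples of $\ell$.

\begin{lemma}\label{lem-multiples}
Let $\ell\geq 4\cdot10^4$ be an integer and let $D\subseteq[1,\ell-1]$ with $|D|\geq 0.46\,\ell$. Then $\Sigma(D\cup\{\ell\})$ contains every multiple of $\ell$ in $[0,\sigma(D)-3\ell^{3/2}]$.
\end{lemma}

\begin{proof}
Call a nonempty subset of $D$ \emph{null} if its sum is divisible by $\ell$. Choose a maximal family $Z_1,\ldots,Z_q$ of disjoint null sets with at most three elements each. Remove these sets from $D$, remove also $\ell/2$ if it remains, and let $F\subseteq\Z/\ell\Z$ be the image of what is left. Put $f=|F|$. By maximality, $F\cap(-F)=\emptyset$, and no three distinct elements of $F$ have sum $0$.

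Fix $a\in F$. If $b\in F$ and $a+b\in-F$, then $b=a$, or $b=-2a$, or $2b=-a$. This allows at most four values of $b$. There are $\ell-2f$ residues outside $F\cup(-F)$, and so
$$|(-a+F)\cap F|=|(a+F)\cap F|\geq f-4-(\ell-2f).$$
The sum of $|(x+F)\cap F|$ over all residues $x$ is $f^2$. Therefore $2f(3f-\ell-4)\leq f^2$, which gives $f\leq(2\ell+8)/5$. Since $3q\geq|D|-f-1$, we obtain
$$q\geq 0.02\,\ell-1\geq 3\sqrt\ell.$$

While at least $3\sqrt\ell$ elements of $D$ lie outside the sets already chosen, apply Theorem \ref{thm-olson} to $\lceil3\sqrt\ell\rceil$ of them to obtain another null set. This extends our family to $Z_1,\ldots,Z_p$ with $\sum_i\sigma(Z_i)\geq\sigma(D)-3\ell^{3/2}$. Write $\sigma(Z_i)=k_i\ell$. Then $k_i\in\{1,2\}$ for $i\leq q$, and $k_i\leq3\sqrt\ell\leq q$ for $i>q$. So each term of the sequence $1,k_1,\ldots,k_p$ exceeds the sum of its predecessors by at most $1$, and its subsequence sums fill $[0,1+\sum_ik_i]$. The corresponding unions of $\{\ell\},Z_1,\ldots,Z_p$ give the required multiples.
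\end{proof}

The next proposition concerns dense sets of integers. Long blocks in their subset sums are well known from the work of Freiman \cite{freiman-subset}, S\'ark\"ozy \cite{sarkozy} and Lev \cite{lev-blocks}. We give a direct proof in order to have the precise form we need, with explicit constants.

\begin{proposition}\label{prop-dense}
Let $A$ be a set of $n\geq4\cdot10^4$ positive integers with $\ell=\max A\leq 2.1\,n$. Suppose $\Sigma(A\setminus\{\ell\})$ meets every residue class modulo $\ell$. Then
\begin{itemize}
\item[(i)] $g(A)<3\ell^{3/2}$,
\item[(ii)] $g(A)<\ell$ if $\ell\leq 2n-3$, and
\item[(iii)] $|I(A)|\geq T_n+1$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $x\in[0,\sigma(A)/2]$. We claim that $x\in\Sigma(A)$ provided there is some $X\subseteq A\setminus\{\ell\}$ with
\begin{equation}\label{seed}|X|\leq3\sqrt\ell,\qquad \sigma(X)\equiv x\pmod\ell,\qquad \sigma(X)\leq x.\end{equation}
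Indeed, let $D=A\setminus(X\cup\{\ell\})$. As $\ell\geq n\geq 4\cdot10^4$, we have $3\sqrt\ell\leq0.015\,\ell$, so $|D|\geq \ell/2.1-0.015\,\ell-1\geq0.46\,\ell$. Also, $\ell+3\ell^{3/2}\leq0.016\,\ell^2\leq n^2/4\leq\sigma(A)/2$, whence $x-\sigma(X)\leq\sigma(D)-3\ell^{3/2}$. Lemma \ref{lem-multiples} now gives $x-\sigma(X)\in\Sigma(A\setminus X)$, proving the claim.

\smallskip

(i) Take a smallest $X\subseteq A\setminus\{\ell\}$ with $\sigma(X)\equiv x\pmod \ell$. No nonempty subset of $X$ has sum divisible by $\ell$, so $|X|<3\sqrt\ell$ by Theorem \ref{thm-olson}. Thus \eqref{seed} holds whenever $x\geq3\ell^{3/2}$.

\smallskip

(ii) The image $R$ of $A$ in $\Z/\ell\Z$ has $n$ elements, so $|R\cap(x-R)|\geq2n-\ell\geq3$. At most two residues $y$ satisfy $2y\equiv x$. Hence $x\equiv a+b$ for some distinct $a,\,b\in A$. Let $X=\{a,b\}\setminus\{\ell\}$. If $x\geq\ell$, then $\sigma(X)<2\ell\leq x+\ell$, and the congruence forces $\sigma(X)\leq x$. So \eqref{seed} holds whenever $x\geq \ell$.

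\smallskip

(iii) Let $g=g(A)$. The case $g=-1$ is clear. Suppose that $g\geq1$ and that (iii) fails. Then, by (i),
\begin{equation}\label{smallcost}\sigma(A)-T_n\leq2g+1\leq20\,n^{3/2}\leq n^2/10.\end{equation}
Let $j=\lceil n/2\rceil$ and $h=a_j-j$. At least $n/2$ terms in \eqref{cost} are at least $h$, so $h\leq n/5\leq j/2-2$. Theorem \ref{thm-lev} therefore gives $[2h+1,\sigma(A_j)-2h-1]\subseteq\Sigma(A)$. The right endpoint is at least $n^2/8-n>g$, so $g\leq2h<n$. By \eqref{pairing}, at least $n/2$ elements $a_i$ exceed $g$, and each of them has $a_i-i\geq g/2$. Then \eqref{cost} gives $\sigma(A)-T_n\geq gn/4>2g+1$, contradicting \eqref{smallcost}.
\end{proof}

Next we determine how large the sum of a set must be if it is to have $t$ holes.

\begin{lemma}\label{lem-holes}
Let $A$ be a set of $n\geq15$ positive integers with exactly $t\geq1$ holes. Let $g=g(A)$ and suppose $u=|[1,g]\setminus A|\leq n-3$. Then $g\leq2u$ and
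$$\sigma(A)-T_n-2t\geq\rho(t).$$
\end{lemma}

\begin{proof}
Write $[1,g]\setminus A=\{e_1<\cdots<e_u\}$, so that $e_u=g$. Of these numbers, $t$ are holes and the other $v=u-t$ are subset sums. Put
$$w_k=e_k-(2k-1)\quad\mbox{ and }\quad w=\sum_{k=1}^uw_k.$$
Exactly $e_k-k$ elements of $A$ lie below $e_k$. Counting the pairs $(e_k,a_i)$ with $e_k<a_i$ in \eqref{cost}, we find
\begin{align*}\sigma(A)-T_n-2t&\geq\sum_{k=1}^u(n-k+1)-w-2t\\
&=\rho(t)+\epsilon_t+v(n-u+1)+\binom v2-w.\end{align*}
It therefore suffices to prove
\begin{equation}\label{goal}w\leq\epsilon_t+v(n-u+1)+\binom v2.\end{equation}

If $e_k$ is a hole, then \eqref{pairing} gives $e_k\leq2k$, that is, $w_k\leq1$. In particular, $g\leq2u$. Call $k$ \emph{critical} if $e_k$ is a hole and $e_k=2k$, and let $z$ be the number of critical indices. If $e_k$ is not a hole and $e_{k'}$ is the next hole, then $e_k\leq e_{k'}-(k'-k)$, so $w_k\leq1+(k'-k)$. Here $k'-k$ is at most the number of non-holes among $e_k,\ldots,e_u$. Summing over $k$ yields
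\begin{equation}\label{wbound}w\leq z+\sum_{i=1}^v(1+i)=z+2v+\binom v2.\end{equation}

Call a critical index $k<u$ \emph{exceptional} if $e_{k+1}$ is also a hole. We show that there is at most one such index. If $k$ is exceptional, then equality holds in \eqref{pairing} for $e=2k$. Thus $k\in A$, and $A$ contains exactly one of $x$ and $2k-x$ for each $x\in[1,k-1]$. Moreover, $e_{k+1}\in\{2k+1,2k+2\}$.

Suppose $e_{k+1}=2k+1$. Then $A$ also contains exactly one of $x$ and $2k+1-x$ for each $x\in[1,k]$. Since $2k\notin A$, we have $1\in A$. If $x\in A$ and $x<k$, then $2k-x\notin A$, and so $x+1\in A$. Hence $[1,k]\subseteq A$. As $2k$ is a hole, this requires $T_k<2k$, so $k\leq2$.

Suppose $e_{k+1}=2k+2$. Then $2k+1\in A$, and $k+1$ is critical. So $k+1\in A$, and $A$ contains exactly one of $x$ and $2k+2-x$ for each $x\in[1,k]$. It follows that $1\notin A$, that $k\geq 2$, and that $2\in A$. If $x\in A$ and $x<k$, then $2k-x\notin A$, and so $x+2\in A$. Hence $2,4,\ldots,2m\in A$, where $m=\lceil k/2\rceil$. As $2k$ is a hole, this requires $m(m+1)<2k$, so $k\in\{2,4\}$.

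An exceptional index must consequently be of one of the following types:
\begin{itemize}
\item[(a)] $k=1$ and $A\cap[1,3]=\{1\}$,
\item[(b)] $k=2$ and $A\cap[1,5]=\{1,2\}$,
\item[(c)] $k=2$ and $A\cap[1,6]=\{2,3,5\}$,
\item[(d)] $k=4$ and $A\cap[1,10]=\{2,4,5,7,9\}$.
\end{itemize}
These exclude one another, so at most one index is exceptional. Every other critical index either equals $u$ or is followed by a non-hole. Thus $z\leq v+2$, and \eqref{wbound} gives $w\leq3v+2+\binom v2$. Since $n-u+1\geq4$, this proves \eqref{goal} when $v\geq2$.

\subsection*{Case 1:} $v=1$.

Here $w\leq5$, so \eqref{goal} can fail only if $u=n-3$ and $w=5$. In that event $z=3$, the index $u$ is critical, and every hole with a noncritical index has $w_k=0$ and is therefore odd. So $g=2u$, and at most four even numbers in $[1,2u]$ are missing from $A$. As $u\geq12$, one of the five disjoint pairs $\{x,2u-x\}$ with $x\in\{2,4,6,8,10\}$ lies in $A$. This contradicts that $g$ is a hole.

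\subsection*{Case 2:} $v=0$.

Now $u=t$, every subset sum in $[1,g]$ belongs to $A$, and we must show $w\leq\epsilon_t$. Types (b) and (d) cannot occur, because $3=1+2$ and $6=2+4$.

For type (a), any element of $A\cap[2,g]$ would lead to $g\in\Sigma(A)$ by repeatedly adding $1$. Hence $e_k=k+1$ for all $k$, and $w=t(3-t)/2\leq\epsilon_t$.

For type (c), we have $7,\,8\in\Sigma(A)$, and repeatedly adding $2$ shows $[7,g]\subseteq\Sigma(A)$. Hence the holes are $1$, $4$ and $6$, and $w=2=\epsilon_3$.

If there is no exceptional index, then only $t$ can be critical. So $w\leq1$, with equality only if $e_t=2t$ and $e_k=2k-1$ for all $k<t$. For $t\geq3$, this would make the hole $2t$ the sum of the distinct elements $2$ and $2t-2$ of $A$. Thus $w\leq\epsilon_t$ here as well.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $n_1=4\cdot10^4$. Let $m\in[n_1,n]$ be the least integer such that
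\begin{equation}\label{below}|\Sigma(A_i)|<\theta_i\quad\mbox{ for all $i\in[m,n]$}.\end{equation}
It exists by \eqref{hyp}. We first choose an index $k\in[m,n]$ with $\delta_k\leq2.1\,k$.

If $m>n_1$, we take $k=m$. Then $|\Sigma(A_{k-1})|\geq\theta_{k-1}$, and so
\begin{equation}\label{smallstep}\delta_k\leq\theta_k-1-\theta_{k-1}=2k-3.\end{equation}
If $m=n_1$, we take $k\in[n_1+1,5n_1]$ with $\delta_k\leq 2.1\,k$. Such an index exists, since otherwise
$$|\Sigma(A_{5n_1})|>2.1\,(T_{5n_1}-T_{n_1})>25n_1^2>\theta_{5n_1},$$
contrary to \eqref{below}.

Dilate $A$ as in Lemma \ref{lem-mod} for this index $k$. We will show that the resulting set has the properties required of $B$. In the notation of that lemma, $j\leq8\sqrt{2.1\,k}\leq0.06\,k$. The $k-j$ integers in $A_k$ lie in $[1,\ell]$, so $\ell\geq0.94\,k$. Now $(j+1)\ell\leq2.1\,k$ forces $j\leq1$. If $j=1$, then $\Sigma(A_k)$ is the union of two disjoint translates of $\Sigma(A_k\cap\Z)$. Then \eqref{basic} gives $|\Sigma(A_k)|\geq2(T_{k-1}+1)=\theta_k$, contrary to \eqref{below}. Hence $A_k\subseteq\Z$ and $\ell\leq\delta_k$, and Proposition \ref{prop-dense} applies to $A_k$.

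Next we show by induction that, for all $i\in[k,n]$,
\begin{equation}\label{induct}A_i\subseteq\Z,\qquad g(A_i)\leq g(A_k),\qquad |I(A_i)|\geq T_i+1.\end{equation}
For $i=k$, this follows from Proposition \ref{prop-dense}(iii). Assume it for some $i<n$. Both $I(A_i)$ and $a_{i+1}+I(A_i)$ lie in $\Sigma(A_{i+1})$, which has fewer than $2(T_i+1)$ elements by \eqref{below}. So the two sets meet. It follows that $a_{i+1}$ is an integer and that their union is
$$[g(A_i)+1,\;\sigma(A_{i+1})-g(A_i)-1].$$
Thus $g(A_{i+1})\leq g(A_i)$ and $|I(A_{i+1})|\geq T_i+1+a_{i+1}\geq T_{i+1}+1$, completing the induction. Taking $i=n$ in \eqref{induct} shows that $A\subseteq\Z$ and proves (iii).

Let $t$ be the number of holes of $A$. Since $I(A)$ is nonempty, every hole is less than $\sigma(A)/2$. By symmetry, $|\Sigma(A)|=\sigma(A)+1-2t$, that is,
\begin{equation}\label{exact}\sigma(A)=T_n+r+2t.\end{equation}
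If $t=0$, then (i) and (ii) follow at once. Suppose $t\geq1$, and let $u=|[1,g(A)]\setminus A|$. We check that $u\leq n-3$.

\subsection*{Case 1:} $m>n_1$.

By \eqref{smallstep}, we have $\ell\leq2k-3$. Proposition \ref{prop-dense}(ii) and \eqref{induct} give $g(A)<\ell$. Hence $u\leq\ell-k\leq k-3\leq n-3$.

\subsection*{Case 2:} $m=n_1$.

Here $\ell\leq2.1\cdot5n_1=4.2\cdot10^5$. Proposition \ref{prop-dense}(i) and \eqref{induct} give $u\leq g(A)<3\ell^{3/2}<9\cdot10^8\leq n-3$.

\medskip

In both cases Lemma \ref{lem-holes} applies. It gives $g(A)\leq2n-6$, which is (ii). Together with \eqref{exact}, it also gives $r\geq\rho(t)$, where $t\leq u\leq n-3$. So $t\leq\tau$, and (i) follows from \eqref{exact}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
Let $B$ be any set of $n$ positive integers. Since $2n<\sigma(B)/2$, the symmetry of $\Sigma(B)$ gives
$$|\Sigma(B)|\leq\sigma(B)+1-2\big|[1,2n]\setminus\Sigma(B)\big|.$$
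This proves sufficiency. For the dilate provided by Theorem \ref{thm-main}, part (ii) shows that equality holds, which proves necessity.
\end{proof}

For Theorem \ref{thm-cubic}, we must be able to pass from a block of consecutive subset sums to a block with a smaller common difference. The next lemma records two standard steps for doing so, in the spirit of Alon and Freiman \cite{alon-freiman} and Graham \cite{graham}. For an integer $h\geq 1$, let $H_h=\frac1h\Z/\Z$. These are all the finite subgroups of $\R/\Z$. We say that a real number lies in a subgroup of $\R/\Z$ if its residue modulo $1$ does.

\begin{lemma}\label{lem-refine}
Let $Y\subseteq\frac1h\Z$ be a finite set of positive numbers.
\begin{itemize}
\item[(i)] Suppose that at least $h-1$ elements of $Y$ lie outside each proper subgroup of $H_h$. Then there is some $X\subseteq Y$ with $|X|\leq h-1$ such that $\Sigma(X)$ maps onto $H_h$.
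\item[(ii)] Let $B$ be a finite set of positive integers, disjoint from $Y$, such that $\Sigma(B)$ contains $L$ consecutive integers. Suppose that $X\subseteq Y$, that $\Sigma(X)$ maps onto $H_h$, and that $\sigma(X\cup\{y\})\leq L$ for all $y\in Y$. Then $\Sigma(h\cdot(B\cup Y))$ contains $h\big(L+\sigma(Y)-2\sigma(X)\big)$ consecutive integers.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Starting from $X=\emptyset$, add elements one at a time so that the image $S$ of $\Sigma(X)$ grows at each step. Then $|X|\leq|S|-1$ throughout. If $S\neq H_h$, its stabilizer is a proper subgroup and $|X|\leq h-2$. So some unused element lies outside the stabilizer, and adding it enlarges $S$.

(ii) Let $[p,p+L-1]\subseteq\Sigma(B)$. Given $z\in\frac1h\Z$ with $p+\sigma(X)\leq z<p+L$, choose $x\in\Sigma(X)$ congruent to $z$ modulo $1$. Then $z-x\in[p,p+L-1]$. So $\Sigma(B\cup X)$ contains every point of $\frac1h\Z$ in a half-open real interval of length $L-\sigma(X)$. Each $y\in Y\setminus X$ is at most this length, so adjoining it extends the interval by $y$. The final length is $L-\sigma(X)+\sigma(Y\setminus X)$.
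\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cubic}]
We take $c$ sufficiently small. By \eqref{basic}, $n>1/(2c)$, so $n$ is then large. Call a subset of $A$ \emph{good} if it has a dilate $B\subseteq\Z$ for which $\Sigma(B)$ contains at least $\sigma(B)/3$ consecutive integers. This notion is unaffected by dilating $A$.

\subsection*{Step 1:} There is a good subset with at least $n/8$ elements.

Some $k$ with $n/2<k\leq n$ has $\delta_k\leq2cn^2$. Dilate as in Lemma \ref{lem-mod}. Then $\ell\leq2cn^2$, and $D=A_k\cap\Z\subseteq[1,\ell]$ has at least $k-8n\sqrt{2c}\geq n/4$ elements. Let $D_1$ consist of the smallest $\lceil n/16\rceil$ elements of $D$, and let $D_2=D\setminus D_1$.

Apply Theorem \ref{thm-cfp} to $D_1$ with $N=2\ell$. We obtain an integer $d$ and a set of integers $D_1'\subseteq\frac1d\cdot D_1$ such that $|D'_1|\geq n/32$ and $\Sigma(D_1')$ contains $2\ell$ consecutive integers. Note that $d\leq\ell/|D_1'|\leq64cn$.

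Consider the subgroups $H_h\leq H_d$ that contain all but at most $2(d-h)$ elements of $\frac1d\cdot D_2$. The group $H_d$ is one of them. Choose a minimal one, and let $Y$ be the set of elements of $\frac1d\cdot D_2$ that lie in it. By minimality, a proper subgroup $H_{h'}<H_h$ misses more than $2(h-h')\geq h$ elements of $Y$. Take $X\subseteq Y$ as in Lemma \ref{lem-refine}(i). For all $y\in Y$, we have $\sigma(X\cup\{y\})\leq h\ell/d\leq\ell$. Lemma \ref{lem-refine}(ii), with $L=2\ell$, shows that $\Sigma(h\cdot(D'_1\cup Y))$ contains at least $h\sigma(Y)$ consecutive integers.

Now $|Y|\geq|D_2|-2d\geq n/8\geq|D_1'|$, and every element of $Y$ exceeds every element of $D_1'$. Hence $\sigma(D_1'\cup Y)\leq2\sigma(Y)$, and $d\cdot(D_1'\cup Y)$ is the required good subset.

\medskip

Let $B$ be a good subset of largest cardinality, and let $J=A\setminus B$. Dilate so that $B\subseteq\Z$ and $[p,p+L-1]\subseteq\Sigma(B)$, for integers $p$ and $L\geq\sigma(B)/3$. For $Y\subseteq J$, let $\nu(Y)$ be the number of residues of $\Sigma(Y)$ modulo $1$.

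\subsection*{Step 2:} If $Y\subseteq J$ and $\sigma(Y)\leq L$, then $\nu(Y)\geq(|Y|+1)/6$.

Suppose instead that $|Y|\geq6\nu(Y)$. Let $H$ be the stabilizer of the image of $\Sigma(Y)$ in $\R/\Z$, and let $j$ be the number of elements of $Y$ outside $H$. By Theorem \ref{thm-kneser}, at least $6(j+1)|H|-j\geq6|H|$ elements of $Y$ lie in $H$. We may therefore choose a minimal subgroup $H_h$ containing at least $6h$ elements of $Y$. Let $Y'$ be the set of all elements of $Y$ that lie in $H_h$.

Each proper subgroup of $H_h$ contains fewer than $3h$ elements of $Y'$. So Lemma \ref{lem-refine}(i) applies to the smallest $4h$ elements of $Y'$, and yields a set $X$ with $|X|\leq h-1$. At least $2h$ elements of $Y'$ exceed all those of $X$, whence $\sigma(X)\leq\sigma(Y')/3$. By Lemma \ref{lem-refine}(ii), the number of consecutive integers in $\Sigma(h\cdot(B\cup Y'))$ is at least
$$h\big(L+\sigma(Y')/3\big)\geq h\,\sigma(B\cup Y')/3.$$
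Thus $B\cup Y'$ is good, contradicting the choice of $B$.

\subsection*{Step 3:} $(|J|+1)\sigma(B)\leq100|\Sigma(A)|$.

Partition $J$ into sets $Y_1,\ldots,Y_q$ as follows. Each element greater than $L/4$ forms a set by itself. The other elements are grouped greedily into sets with $L/4<\sigma(Y_i)\leq L/2$, leaving a last set $Y_q$, possibly empty, with $\sigma(Y_q)\leq L/4$. Put $s_i=\sigma(Y_1)+\cdots+\sigma(Y_{i-1})$ and
$$W_i=\{z\in\R:\;L/2\leq z-p-s_i<3L/4\}.$$
The sets $W_i$ are pairwise disjoint, since $s_{i+1}-s_i>L/4$ for $i<q$.

Let $x\in\Sigma(Y_i)$ with $x\leq L/2$. Every $z\in W_i$ congruent to $s_i+x$ modulo $1$ has $z-s_i-x\in[p,p+L-1]$, and so belongs to $\Sigma(A)$. There are at least $\lfloor L/4\rfloor$ such $z$. The admissible $x$ represent at least $(|Y_i|+1)/6$ residues modulo $1$. This follows from Step 2 if $\sigma(Y_i)\leq L/2$, and otherwise $|Y_i|=1$ and $x=0$ suffices. Since $L$ is large, summing over $i$ gives
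$$|\Sigma(A)|\geq\frac L5\cdot\frac{|J|+1}{6}\geq\frac{(|J|+1)\,\sigma(B)}{90}.$$

\medskip

Finally, Step 1 ensures $\sigma(B)\geq n^2/128$. So Step 3 gives $|J|\leq12800\,cn\leq n/2$, and the proof is complete.
\end{proof}

\section{Concluding Remarks}

Theorem \ref{thm-main} is not proved here for small $n$, and we have not tried to optimize the bound $10^9$. Some restriction on $n$ is needed. For irrational $y>0$, the set $\{1,2,y,y+1,y+2,y+3\}$ has $n=6$ elements and only $30$ subset sums, so it satisfies \eqref{hyp} but has no integer dilate. We know of no counterexample with $n\geq7$.

It would also be interesting to find the best constants in Theorem \ref{thm-cubic}. The set $[1,n-j]\cup(y+[1,j])$, with $y$ irrational, has exactly
$$(j+1)(T_{n-j}+1)+\frac{j^3-j}{6}$$
subset sums. Taking $j$ slightly larger than $n/2$ shows that the theorem fails for every $c>1/12$.

\end{document}
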